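\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\POmega}{\operatorname{P}\!\Omega}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spin}{sp}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
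\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Orthogonal groups as Galois groups via hypergeometric triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina proved that $\Omega_{2n+1}(\ell)$ and $\POmega^+_{4n}(\ell)$, for all $n\geq2$ and all primes $\ell\geq5$, and many other finite simple orthogonal groups, are Galois groups of regular extensions of $\QQ(t)$. We give a short proof of his full theorem using rigid covers with three branch points. It needs no elliptic curves, no case of the Birch and Swinnerton-Dyer conjecture, no classification of reflection groups and no machine computation.
\end{abstract}

\maketitle

\section{Introduction}

Say that a finite group $G$ \defi{occurs regularly} if there is a Galois extension of $\QQ(t)$ with group $G$ in which $\QQ$ is algebraically closed. Such a group is a Galois group over $\QQ$, by Hilbert's irreducibility theorem. For a simple group of Lie type, the rigidity method often realizes a slightly larger group, and the difficulty is to descend to the simple one. For orthogonal groups the obstacle is the spinor norm. Zywina \cite{Zy} controlled it through special values of $L$-functions of elliptic curves. Here we control it by examining a single branch point.

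\subsection{The groups}

Fix a prime $\ell\geq5$ and write $\FF=\FF_\ell$. Let $V$ be an $\FF$-vector space of dimension $n$ with a non-degenerate symmetric bilinear form $\ang{\,}{\,}$. Write $r_v$ for the reflection in an anisotropic vector $v$. The \defi{spinor norm} $\spin\colon\Or(V)\to\FF^\times/(\FF^\times)^2$ is the homomorphism with $\spin(r_v)=\ang vv$. The class $\disc(V)$ of a Gram determinant equals $\spin(-I)$. Let $\Omega(V)$ be the common kernel of $\det$ and $\spin$, and let $\GO(V)$ be the group of similitudes. A prefix $\mathrm P$ denotes the image in $\PGL(V)$.

For $n\geq5$ the group $\POmega(V)$ is simple. If $n$ is odd, it is called $\Omega_n(\ell)$. If $n$ is even, it is called $\POmega_n^+(\ell)$ when $\disc(V)=(-1)^{n/2}$, and $\POmega_n^-(\ell)$ otherwise.

\subsection{Main result}

\begin{theorem}\label{T:main}
Let $n\geq5$ be an integer and $\ell\geq5$ a prime. The following groups occur regularly:
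\begin{enumerate}[\upshape(i)]
\item $\Omega_n(\ell)$, if $n$ is odd;
\item $\POmega_n^+(\ell)$, if $n$ is even and either $n\equiv0\pmod4$ or $\ell\equiv1\pmod4$;
\item $\POmega_n^-(\ell)$, if $n\equiv2\pmod4$ and $\ell\equiv3\pmod4$;
\item both $\POmega_n^+(\ell)$ and $\POmega_n^-(\ell)$, if $n$ is even and some prime $q\leq n+1$ is not a square modulo $\ell$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Zy}, except that part (iv) is stated there only for $q\in\{2,3,5,7\}$. Those primes are always allowed here, since $n\geq6$. Parts (ii) and (iii) together are the case of even $n$ and square discriminant. What (iv) adds is the case of non-square discriminant.

\subsection{Earlier work}

Cases with congruence conditions on $\ell$ were obtained by H\"afner \cite{Haf}, Reiter \cite{Re} and Malle--Matzat \cite{MM}; see \cite[\S1.3]{Zy}. Zywina's proof, the only one of the whole theorem that we know, uses twelve families of elliptic curves over $\FF_p(t)$. He computes spinor norms from the Birch and Swinnerton-Dyer formula of Artin, Tate and Milne. Big monodromy comes from a theorem of Hall \cite{Hall}, which rests on the Zalesski\u{\i}--Sere\v{z}kin classification of reflection groups, and from a separate computer-assisted argument when $n=5$.

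Our tools are older. Rigid triples containing a pseudoreflection are due to Levelt \cite{Le} and, in Galois theory, to Belyi \cite{Be}. Their invariant form and reflection subgroup were studied by Beukers and Heckman \cite{BH}. Passing to a rational subcover is a standard part of the rigidity method \cite{MM,Se}, and regular unipotent classes were exploited by Thompson and by Guralnick and Malle; see \cite{GM}. In Lemma~\ref{L:big}, the idea of playing a unipotent element against a reflection is taken from \cite{Hall}; unipotent radicals are used in a related way in \cite{Ve}. The sheaves of \S\ref{SS:Frob}, and the way of finding Frobenius on their inertia invariants, are Katz's \cite{GKM,ESDE}. What we add is the choice of triples, the local spinor norm computations, and a direct proof of big monodromy.

\subsection{A special case}

Take $n=7$. The companion matrices $A$ of $(x+1)(x^3+1)^2$ and $B$ of $(x-1)^7$ differ by a reflection, and generate a group between $\Omega(V)$ and $\Or(V)$. By rigidity they define a cover of $\PP^1_\QQ$, branched at $0$, $1$ and $\infty$, with group inside $\PO(V)=\SO(V)$. An element $d$ of the decomposition group at $0$ conjugates the Jordan block $B$ to some power $B^k$. This forces $d$ to be triangular with diagonal $k^{-3},\dots,k^3$, so its spinor norm is $k^{1+2+3}$, a square. Hence the spinor norm cuts out either nothing or a conic with a rational point. Over that curve the Galois group is $\Omega_7(\ell)$.

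\subsection{Overview}

In \S\ref{S:triples} we construct the covers and prove big monodromy. In \S\ref{S:criterion} we give a criterion for $\POmega(V)$ to occur regularly, and in \S\ref{S:nonsquare} we apply it to non-square discriminants. In \S\ref{S:square} we carry out the argument just sketched, which settles (i)--(iii) unless $n\equiv3,4,5\pmod8$. For those $n$, one plane in $V$ has to be treated separately. We do this in \S\ref{S:plane} with Gauss sums; it is the only place where \'etale cohomology appears.

\subsection*{Notation}

Spinor norms and discriminants are always read modulo squares. For $m\geq0$ divisible by $4$, put
\[
Q_m=\prod_j\,(x^{2^j}+1),\qquad\text{where $m=\sum_j2^j$ is the binary expansion.}
\]
Thus $Q_m$ has degree $m$, and its roots are distinct roots of unity of $2$-power order at least $8$. We use the following standard facts; see \cite[Chapter~11]{Ta}.
\begin{enumerate}[(O1)]
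\item For $n\geq5$, the group $\Omega(V)$ is perfect and absolutely irreducible, and its proper normal subgroups are central. Hence $\POmega(V)$ has trivial centralizer in $\PGL(V\otimes\Fbar)$ and normalizer $\PGO(V)$ in $\PGL(V)$. The quotient $\PGO(V)/\POmega(V)$ is a $2$-group.
\item If $d\in\Or(V)$ preserves a totally isotropic subspace $W$ and is trivial on $W^\perp/W$, then $\det d=1$ and $\spin(d)=\det(d|_W)$. Unipotent isometries lie in $\Omega(V)$.
\item For $n=3$, we have $\Omega(V)\cong\PSL_2(\FF)$, acting on the isotropic lines as on $\PP^1(\FF)$. This group is perfect, and is generated by any two elements of order $\ell$ with different fixed points.
\end{enumerate}

\section{Hypergeometric triples}\label{S:triples}

\subsection{Setup}

Let $\mu\in\{1,2\}$; the value $2$ is needed only in \S\ref{SS:two}. A pair of monic polynomials $f,g\in\ZZ[x]$ of degree $n\geq5$ is \defi{admissible} if:
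\begin{enumerate}[(a)]
\item $f(0)=-g(0)$, and every complex root of $fg$ is $\sqrt\mu$ times a root of unity;
\item $f$ and $g$ are coprime modulo $\ell$;
\item in $f$ or in $g$, the coefficient of $x^{n-1}$ is non-zero modulo $\ell$;
\item in $f$ or in $g$, the largest multiplicity of a root in $\Fbar$ is $2$ or $3$.
\end{enumerate}
In all our examples the roots of unity in (a) have order prime to $\ell$, so (b) and (d) can be checked over $\Qbar$.

Fix an admissible pair and put $V=\FF[x]/(g)$. By (a), we have $x^ng(\mu/x)=g(0)g(x)$, and likewise for $f$. So $x\mapsto\mu/x$ defines an involution $v\mapsto\bar v$ of the ring $V$, and it fixes the differential $\omega=\frac{f}{g}\frac{dx}{x}$. Define
\[
L(v)=\sum_{g(\alpha)=0}\Res_\alpha(v\omega),\qquad \ang vw=L(v\bar w).
\]
This form is symmetric, and it is non-degenerate by (b). The residue theorem gives $L(1)=2$ and
\begin{equation}\label{E:series}
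f(T)/g(T)=1+\sum_{j\geq1}L(x^j)T^{-j}.
\end{equation}
Let $B$ be multiplication by $x$, let $r\colon v\mapsto v-L(v)\cdot1$ be the reflection in the vector $1$, and put $A=rB$. Both $A$ and $B$ are similitudes with multiplier $\mu$.

\begin{lemma}[Levelt]\label{L:rigid}
The characteristic polynomials of $A$ and $B$ are $f$ and $g$. Conversely, let $K\supseteq\FF$ be a field and let $r',B'\in\GL_n(K)$. If $r'-I$ has rank at most $1$, and $r'B'$ and $B'$ have characteristic polynomials $f$ and $g$, then $(r',B')$ is conjugate to $(r,B)$ over $K$.
\end{lemma}

\begin{proof}
For any map $r'(v)=v-L'(v)\delta$ with $L'$ linear, and any $B'$, we have
\[
\det(T-r'B')=\det(T-B')\Big(1+\sum_{j\geq1}L'(B'^j\delta)T^{-j}\Big).
\]
With \eqref{E:series}, this gives the first claim. For the converse, note that $r'B'$ and $B'$ agree on $K^n/K[B']\delta$. This quotient is therefore zero by (b). So we may identify $K^n$ with $K[x]/(g)$ in such a way that $\delta=1$ and $B'=B$. The displayed formula then gives $L'=L$.
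\end{proof}

\begin{lemma}\label{L:disc}
If $n$ is even and $f(\sqrt\mu)f(-\sqrt\mu)\neq0$ in $\FF$, then $\disc(V)=f(\sqrt\mu)f(-\sqrt\mu)/f(0)$.
\end{lemma}

\begin{proof}
The right side is the determinant of $S=A-\mu A^{-1}$. The form $\ang{Sv}{w}$ is alternating and non-degenerate, so its determinant $\det(S)\disc(V)$ is a square.
\end{proof}

\subsection{Main representation}

Let $U=\PP^1_\QQ-\{0,1,\infty\}$, with coordinate $t$ and base point $1/2$. The group $\pi_1(U_{\Qbar})$ is free profinite on the counterclockwise circles $\gamma_0$ and $\gamma_1$ about $0$ and $1$. These elements and $\gamma_\infty=(\gamma_1\gamma_0)^{-1}$ generate inertia groups at the three punctures. Let $D_0,D_1\subseteq\pi_1(U)$ be the corresponding decomposition groups at $0$ and $1$. Define
\[
\rho\colon\pi_1(U_{\Qbar})\to\GO(V),\qquad\gamma_0\mapsto B,\quad\gamma_1\mapsto r.
\]

\begin{proposition}\label{P:big}
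The image of $\rho$ contains $\Omega(V)$.
\end{proposition}

We prove this in \S\ref{SS:big}, after deducing the following.

\begin{proposition}\label{P:descent}
The projectivization of $\rho$ extends to a continuous homomorphism $\theta\colon\pi_1(U)\to\PGO(V)$ with $\theta(D_1)\subseteq\PO(V)$. If $\mu=1$, then $\theta$ takes values in $\PO(V)$, and every lift $d$ of an element of $\theta(D_0)$ satisfies $dBd^{-1}=B^k$ for some $k$ prime to $2\ell$.
\end{proposition}

\begin{proof}
Take $\sigma\in\pi_1(U)$ and put $\rho^\sigma(\gamma)=\rho(\sigma\gamma\sigma^{-1})$. By the branch cycle argument \cite[Chapters~7--8]{Se}, the images of $\gamma_0$, $\gamma_1$ and $\gamma_1\gamma_0$ under $\rho^\sigma$ are conjugate to $B^k$, $r$ and $A^k$. Here $k$ is a positive integer representing the cyclotomic character of $\sigma$ to a sufficiently divisible modulus.

An automorphism of $\Qbar$ that raises the relevant roots of unity to the $k$-th power sends each root $\alpha$ of $fg$ to $\alpha^k/\kappa$. The number $\kappa=\pm\mu^{(k-1)/2}$ is independent of $\alpha$, and is $1$ if $\mu=1$. Hence $A^k/\kappa$ and $B^k/\kappa$ have characteristic polynomials $f$ and $g$. Lemma~\ref{L:rigid} gives $d\in\GL(V)$ with
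\[
dBd^{-1}=\rho^\sigma(\gamma_0)/\kappa,\qquad drd^{-1}=\rho^\sigma(\gamma_1).
\]
By Proposition~\ref{P:big} and (O1), the class $\theta(\sigma)$ of $d$ is the only element of $\PGL(V)$ that conjugates $\rho$ to $\rho^\sigma$ projectively. So $\theta$ is a continuous homomorphism extending the projectivization of $\rho$. Its image normalizes the projective image of $\rho$, and hence the last term $\POmega(V)$ of the derived series of that group. It therefore lies in $\PGO(V)$.

If $\sigma\in D_1$, then $d$ commutes with $r$. It preserves the anisotropic line $\FF\cdot1$, so its multiplier is a square and $\theta(\sigma)\in\PO(V)$. The claims for $\mu=1$ follow because $\pi_1(U)=\pi_1(U_{\Qbar})D_1$, and because $\rho^\sigma(\gamma_0)=B^k$ for $\sigma\in D_0$.
\end{proof}

\subsection{Big monodromy}\label{SS:big}

\begin{lemma}\label{L:big}
Let $R\subseteq\Or(V)$ be an irreducible group generated by reflections. Suppose $R$ is normalized by an isometry $u\neq I$ with $(u-I)^3=0$. Then $R\supseteq\Omega(V)$.
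\end{lemma}

\begin{proof}
Call $\delta$ a root if $r_\delta\in R$. For an isotropic vector $z\neq0$, let $N_z$ be the group of isometries that fix $z$ and are trivial on $z^\perp/\FF z$. Its elements are the Eichler transformations $E_{z,v}$, with $v\in z^\perp/\FF z$, characterized by
\[
E_{z,v}(w)\equiv w+\ang wz\,v\pmod{\FF z}.
\]
The map $v\mapsto E_{z,v}$ is a group isomorphism, and $N_z$ is transitive on the isotropic lines not orthogonal to $z$.

\emph{Step 1: $R$ contains some $E_{z,v}$ with $v$ anisotropic.}
The operator $N=(u-u^{-1})/2$ is skew-adjoint, with $N^3=0$ and $u=I+N+N^2/2$. Choose a root $\delta$ with $N\delta\neq0$.

If $N\delta$ is isotropic, then $\ang{u\delta}{\delta}=\ang\delta\delta$. So $z=u\delta-\delta$ is non-zero, isotropic and orthogonal to $\delta$. Then $r_\delta r_{u\delta}=E_{z,v}$ with $v=2\delta/\ang\delta\delta$.

Otherwise, the Gram matrix of $\delta,N\delta,N^2\delta$ is anti-triangular and invertible. Let $T$ be their span. The isotropic line $\FF N^2\delta$ is fixed by $u$ and moved by $r_\delta$, so $\langle u|_T,r_\delta\rangle\supseteq\Omega(T)$ by (O3). The reflections in the roots $u^j\delta$ are trivial on $T^\perp$, and generate a normal subgroup of $\langle u|_T,r_\delta\rangle$ with cyclic quotient. Since $\Omega(T)$ is perfect, it lies in this subgroup. Thus $E_{N^2\delta,N\delta}\in R$.

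\emph{Step 2: for this $z$, we have $N_z\subseteq R$.}
Let $\Sigma$ be the set of roots $\delta$ with $\ang\delta z=1$. It is non-empty, since $R$ does not fix $z$. A reflection in $R$ either permutes $\Sigma$ or has a root in $\Sigma$. So the span of $\Sigma$ is $R$-stable and equals $V$. Consequently the differences of elements of $\Sigma$ span $z^\perp$.

For $\delta\in\Sigma$, the span $T$ of $z,v,\delta$ is non-degenerate of dimension $3$. By (O3), the elements $E_{z,v}$ and $r_\delta E_{z,v}r_\delta$ generate $\Omega(T)$, acting trivially on $T^\perp$. So, by (O2), $R$ contains the isometry $h_\delta$ that multiplies $z$ by $4$ and is trivial on $\{z,\delta\}^\perp$. Modulo $\FF z$ we have $h_\delta(w)\equiv w-\frac34\ang wz\delta$. Hence
\[
h_{\delta'}^{-1}h_\delta=E_{z,\frac34(\delta'-\delta)}\qquad(\delta,\delta'\in\Sigma).
\]
Since $\FF$ is a prime field of characteristic at least $5$, these elements generate $N_z$.

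\emph{Step 3.}
The $R$-orbit $X$ of the line $\FF z$ contains $\FF r_\delta(z)$ for $\delta\in\Sigma$. By Step~2, it contains every isotropic line not orthogonal to $z$. By conjugation, it contains every isotropic line not orthogonal to some member of $X$. Since $X$ spans $V$, it contains all isotropic lines. So $R$ contains all Eichler transformations. These generate a non-central normal subgroup of $\Omega(V)$, which is $\Omega(V)$ by (O1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:big}]
Let $R$ be generated by the reflections $B^jrB^{-j}$ in the vectors $x^j$, for $j\in\ZZ$. It is normalized by $A$ and $B$. Form a graph on $\ZZ$ by joining $j$ to $j'$ when $\ang{x^j}{x^{j'}}\neq0$. The graph is invariant under translation, so its components are the cosets of a subgroup. The spans of the corresponding sets of vectors are mutually orthogonal and generate $V$, so $V$ is their direct sum. Both $A$ and $B$ permute the summands cyclically. If there were more than one summand, $A$ and $B$ would have trace zero, contrary to (c). So the graph is connected. A non-zero $R$-stable subspace is not orthogonal to some $x^j$; it therefore contains that vector, and hence all of them. Thus $R$ is irreducible.

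The vector $1$ is cyclic for $B$. It is also cyclic for $A$, since $\FF[A]\cdot1$ is stable under $r$ and hence under $B$. By (d), the unipotent part $u$ of $A$ or of $B$ therefore satisfies $u\neq I$ and $(u-I)^3=0$. It is a power of $A$ or $B$, and it is an isometry because it has order $\ell$. Now apply Lemma~\ref{L:big}.
\end{proof}

\section{A criterion}\label{S:criterion}

When $\mu=1$, let $H$ be the subgroup of $\Or(V)$ generated by $\Omega(V)$, $-I$ and $B$.

\begin{proposition}\label{P:criterion}
Let $(f,g)$ be admissible. Then $\POmega(V)$ occurs regularly if either
\begin{enumerate}[\upshape(A)]
\item $n$ is even and $\disc(V)$ is not a square, or
\item $\mu=1$ and $\theta(D_0)\subseteq H/\{\pm I\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K\subseteq K'$ be the extensions of $\QQ(t)$ fixed by $\theta^{-1}(\POmega(V))$ and by $\ker\theta$. We claim that the Galois group of $K/\QQ(t)$ is killed by $2$, and that its decomposition and inertia groups coincide at $t=0$ or at $t=1$.

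In case (B), both claims are immediate, at $t=0$, since $\Or(V)/\Omega(V)$ is killed by $2$. In case (A), we have $\SO(V)=\pm\Omega(V)$. So if $m(d)$ denotes the multiplier, the map $d\mapsto(m(d),\det(d)/m(d)^{n/2})$ embeds $\PGO(V)/\POmega(V)$ in $\FF^\times/(\FF^\times)^2\times\{\pm1\}$. Moreover $\PO(V)/\POmega(V)$ is generated by $r$, so the second claim holds at $t=1$ by Proposition~\ref{P:descent}.

Thus $K$ has a place with residue field $\QQ$, and in particular is regular. It has genus $0$ because $K\subseteq\Qbar(\sqrt t,\sqrt{1-t})$. So $K$ is a rational function field over $\QQ$. By Proposition~\ref{P:big}, both $K'/K$ and $K'\Qbar/K\Qbar$ have Galois group $\POmega(V)$, so $K'$ is regular.
\end{proof}

\section{Non-square discriminant}\label{S:nonsquare}

Let $n\geq6$ be even, and let $q\leq n+1$ be a prime that is not a square modulo $\ell$; in particular $q\neq\ell$. We give an admissible pair with $\disc(V)=q$. Criterion (A) then applies, so part (iv) of Theorem~\ref{T:main} will follow from parts (ii) and (iii).

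\subsection{The case of odd $q$}
Write $n=3+b+m$ with $b\in\{1,3\}$ and $4\mid m$. Take $\mu=1$ and
\[
f=(x^{q-1}+\dots+x+1)(x^2+1)^{(n+1-q)/2},\qquad g=(x-1)^3(x+1)^bQ_m.
\]
Conditions (a) and (b) are clear, (c) holds for $f$, and (d) holds for $g$. By Lemma~\ref{L:disc}, we have $\disc(V)=f(1)f(-1)=q$.

\subsection{The case $q=2$}\label{SS:two}
Write $n=2a+2b+m$ with $a\in\{1,3\}$, $b\in\{2,3\}$ and $8\mid m$. Take $\mu=2$ and
\[
f=(x^2+2)^a(x^2-2x+2)^b\cdot2^{m/2}Q_m(x/\sqrt2),\qquad g=(x^2-2)(x^2+2x+2)^{n/2-1}.
\]
Let $\zeta=e^{2\pi i/8}$. After division by $\sqrt2$, the roots of $g$ are $\pm1$ and $\zeta^{\pm3}$. Those of $f$ are $\pm i$, $\zeta^{\pm1}$ and roots of unity of $2$-power order at least $16$. So (a) and (b) hold, and (c) and (d) hold for $f$. In Lemma~\ref{L:disc}, the factor $x^2-2x+2$ contributes $4$ and a factor $x^{2j}+2^j$ contributes $2^{j+2}$. Hence $\disc(V)=8^a=2$.

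\section{Proof of Theorem~\ref{T:main}(i)--(iii)}\label{S:square}

\subsection{The polynomials}
From now on $\mu=1$. Write $n=n_0+m$ with $5\leq n_0\leq8$ and $4\mid m$. Take $f=f_{n_0}Q_m$, where
\begin{align*}
f_5&=(x+1)^2(x^3+1),& f_6&=(x^2+x+1)^2(x^2+1),\\
f_7&=(x+1)(x^3+1)^2,& f_8&=(x^4+1)^2.
\end{align*}
Take $g=(x-1)^a(x+1)^b(x^2+1)^c$ with the exponents in the table below. In the table, $e$ counts how many of $a$ and $b$ are congruent to $\pm3$ modulo $8$.
\[
\begin{array}{c||c|c|c||c|c|c}
n\bmod8&1,\,7&2,\,6&0&3&4&5\\\hline
a&n&n/2&n/2+1&n-2&n/2+1&n-2\\
b&0&n/2&n/2-1&0&n/2-3&0\\
c&0&0&0&1&1&1\\\hline
e\bmod2&0&0&0&0&1&1
\end{array}
\]
Note that $a$ is odd, and that $b$ is odd or zero. Conditions (a) and (b) hold by inspection, and (d) holds for $f$. Condition (c) holds for $f$ if $n_0\neq8$. It holds for $g$ if $n_0=8$, since then $a-b\in\{2,4\}$. For even $n$, the integer $f(1)f(-1)$ is a square, so $\disc(V)$ is a square by Lemma~\ref{L:disc}. It therefore remains only to verify criterion (B).

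\subsection{The decomposition group at $0$}
The ring $V$ is the product of
\[
V_+=\FF[x]/(x-1)^a,\qquad V_-=\FF[x]/(x+1)^b,\qquad P=\FF[x]/(x^2+1)^c.
\]
These factors are stable under $v\mapsto\bar v$, so they are mutually orthogonal.

\begin{lemma}\label{L:local}
Let $d\in\Or(V)$ satisfy $dBd^{-1}=B^k$, with $k$ prime to $2\ell$. Then $d$ preserves $V_+$, $V_-$ and $P$. If $\dim V_\pm=2m+1$, then $d$ acts on the eigenline of $B$ in $V_\pm$ by $\eta_\pm k^m$, for a sign $\eta_\pm$. If $\eta_+=1$, and also $\eta_-=1$ when $b>0$, then the restriction of $d$ to $V_+\oplus V_-$ has determinant $1$ and spinor norm $k^e$.
\end{lemma}

\begin{proof}
The first claim holds because $k$ is odd. The subspaces $W_j=(B-I)^jV_+$ form a complete flag, with $W_j^\perp=W_{2m+1-j}$ inside $V_+$. The map $d$ preserves this flag. It acts on the non-degenerate line $W_m/W_{m+1}$ by a sign $\eta_+$. Since $B^k-I\equiv k(B-I)$ modulo $(B-I)^2$, it acts on $W_j/W_{j+1}$ by $\eta_+k^{j-m}$. The eigenline is $W_{2m}$, which gives the second claim.

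If $\eta_+=1$, apply (O2) with $W=W_{m+1}$. It shows that $d|_{V_+}$ has determinant $1$ and spinor norm $k^{m(m+1)/2}$. The exponent is odd exactly when $2m+1\equiv\pm3\pmod8$. The same argument applies to $V_-$, with $-B$ in place of $B$.
\end{proof}

\subsection{The case $c=0$}
Let $d\in\Or(V)$ lift an element of $\theta(D_0)$. By Proposition~\ref{P:descent}, Lemma~\ref{L:local} applies to $d$. Replacing $d$ by $-d$ changes both signs, and replacing it by $dB$ changes only $\eta_-$. So one of $\pm d$ and $\pm dB$ has determinant $1$ and spinor norm $k^e$. Since $e$ is even, we get $d\in H$. This verifies (B) when $n\not\equiv3,4,5\pmod8$.

\section{The case $n\equiv3,4,5\pmod8$}\label{S:plane}

Now $c=1$, and $f$ has the shape
\[
f=(x+1)^{a'}(x^3+1)^{b'}\cdot(\text{$c'$ factors of the form $x^{4j}+1$}).
\]
For $n\equiv3$, $4$, $5\pmod8$, the pair $(a',b')$ is $(1,2)$, $(0,0)$, $(2,1)$, respectively. The integer
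\[
s=(a-b+a'-b')/4
\]
is then $(n-3)/4$, $1$, $(n-1)/4$, respectively. Comparing with the table, we see that
\begin{equation}\label{E:parity}
e+s\text{ is even.}
\end{equation}

Since $\det(-B)=g(0)=-1$, the group $H$ has index at most $2$ in $\Or(V)$. So $\theta$ induces a character $\varepsilon\colon\pi_1(U)\to\Or(V)/H\subseteq\{\pm1\}$, and $\varepsilon(\gamma_0)=1$. It is thus the character attached to $\sqrt{\Delta(1-t)^j}$, for some $\Delta\in\QQ^\times$ and $j\in\{0,1\}$. Criterion (B) says exactly that $\Delta$ is a square. The following two lemmas therefore complete the proof of Theorem~\ref{T:main}, since the second implies that $\Delta$ or $-\Delta$ is a square.

\begin{lemma}\label{L:real}
We have $\Delta>0$.
\end{lemma}

\begin{lemma}\label{L:Frob}
The number $\Delta$ is a square modulo every sufficiently large prime $p\equiv1\pmod4$.
\end{lemma}

Both proofs use the plane $P$, which we identify with $\ZZ[i]/(\ell)$ by sending $x$ to $i$. Its basis $1,i$ is orthogonal, and both vectors have norm
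\begin{equation}\label{E:nu}
\nu=2\Res_i\omega=\frac{f(i)}{(1-i)^a(1+i)^b}=2^{c'}(1+i)^{a'-b}(1-i)^{b'-a}=2^{c'+b'-a}(-4)^s.
\end{equation}
For a unit $z$ of $P$, multiplication by $z/\bar z$ is the product of the reflections in $z$ and $1$. Hence
\begin{equation}\label{E:rotation}
\text{multiplication by $z/\bar z$ on $P$ has determinant $1$ and spinor norm $z\bar z$.}
\end{equation}

\subsection{Proof of Lemma~\ref{L:real}}
The sign of $\Delta$ is the value of $\varepsilon$ on complex conjugation at the base point $1/2$. That element inverts $\gamma_0$ and $\gamma_1$. The isometry $\iota\colon v\mapsto\bar v$ inverts $B$ and commutes with $r$. So, by (O1), $\theta$ sends complex conjugation to the class of $\iota$. We must show that $\iota\in H$.

The map $\iota$ fixes the eigenvectors $(x-1)^{a-1}\in V_+$ and $(x+1)^{b-1}\in V_-$. Apply Lemma~\ref{L:local} with $k=-1$. We get $\eta_+=(-1)^{(a-1)/2}$, and $\eta_-=\eta_+$ when $b>0$, because then $a-b=4$. On $P$, the map $\eta_+\iota$ is the reflection in $i$ or in $1$. By \eqref{E:parity} and \eqref{E:nu},
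\[
\det(\eta_+\iota)=-1,\qquad\spin(\eta_+\iota)=(-1)^e\nu=2^{b'+c'+1}.
\]

We compare this with $-B$. Write $a=2m+1$. The space $V_+$ is the orthogonal sum of $m$ hyperbolic planes and the line spanned by $(x-1)^m$. A residue computation shows that this vector has norm $(-1)^mf(1)/2^{b+1}$. So $\disc(V_+)=f(1)/2^{b+1}$. Now $-B$ is $-I$ times a unipotent element on $V_+$, is unipotent on $V_-$, and is multiplication by $(1-i)/(1+i)$ on $P$. Hence
\[
\det(-B)=-1,\qquad\spin(-B)=2\disc(V_+)=2^{a'+b'+c'-b}.
\]
If $n$ is even, then $a'=0$ and $b$ is odd, so $\eta_+\iota\in-B\,\Omega(V)$. If $n$ is odd, then $B$ has determinant $1$ and spinor norm $2$, so $\eta_+\iota$ lies in $-B\,\Omega(V)$ or in $-B^2\,\Omega(V)$. In either case $\iota\in H$.\qed

\subsection{Proof of Lemma~\ref{L:Frob}}\label{SS:Frob}
Let $p\equiv1\pmod4$ be large. Fix a non-trivial additive character $\psi$ of $\FF_p$ and a character $\lambda$ of $\FF_p^\times$ of order $4$, both with values in $\Qbar_\ell$. Put $\phi=\lambda^2$ and $\tau(\chi)=-\sum_{y\neq0}\chi(y)\psi(y)$. Recall from \cite[Chapter~8]{IR} that
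\begin{equation}\label{E:Gauss}
\tau(1)=1,\qquad\tau(\phi)^2=p,\qquad\tau(\lambda)\tau(\lambda^{-1})=\pm p,\qquad\tau(\lambda)^4=pJ^2,
\end{equation}
where $J\in\ZZ[i]$ and $J\bar J=p$. We write $\sqrt p$ for $\tau(\phi)$.

Our polynomials were given as products of binomials. List these as $x^{|m_j|}-\xi_j$ for $1\leq j\leq N$, with $m_j>0$ for the factors of $g$ and $m_j<0$ for those of $f$. Put $\chi_j=1$ if $\xi_j=1$, and $\chi_j=\phi$ if $\xi_j=-1$. Let $\varpi\colon\GG_m^N\to\GG_m$ be the map $y=\prod y_j^{m_j}$ over $\FF_p$. Let $\calL_\psi$ and $\calL_\chi$ be the usual Artin--Schreier and Kummer sheaves.

\begin{theorem}[Katz]\label{T:Katz}
The complex $R\varpi_!\big(\boxtimes_j(\calL_\psi\otimes\calL_{\chi_j})\big)$ is a single sheaf $\calH$, placed in degree $N-1$. For some $y_0\in\FF_p^\times$, the sheaf $\calH$ is the direct image of a tame, geometrically irreducible, lisse sheaf of rank $n$ on $\GG_m-\{y_0\}$. Generators of tame inertia at $0$ and $\infty$ have characteristic polynomials $g$ and $f$, respectively. A generator at $y_0$ acts as a pseudoreflection.
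\end{theorem}

This is \cite[Theorem~8.4.2]{ESDE}. Indeed, by Kummer induction \cite[Theorem~8.9.1]{ESDE}, the complex is geometrically a shifted translate of the hypergeometric complex whose two lists of characters correspond to the roots of $g$ and of $f$, and these lists are disjoint. The singular point $y_0$ is rational because it is unique.

\emph{Frobenius at $0$.}
Let $\Lambda$ be a power of $\lambda$. The group $H^i_c(\GG_{m,\Fbar_p},\calL_\psi\otimes\calL_\chi)$ vanishes for $i\neq1$, and for $i=1$ it is a line on which geometric Frobenius acts by $\tau(\chi)$. By the K\"unneth formula, $H^1_c(\GG_{m,\Fbar_p},\calH\otimes\calL_\Lambda)$ is therefore a line on which Frobenius acts by
\[
M(\Lambda)=\prod_j\tau(\chi_j\Lambda^{m_j})=\tau(\Lambda)^a\,\tau(\phi\Lambda)^b\,\tau(\phi\Lambda^2)\,\tau(\phi\Lambda^{-1})^{a'}\,\tau(\phi\Lambda^{-3})^{b'}\,\tau(\phi)^{c'}.
\]
By irreducibility, $\calH\otimes\calL_\Lambda$ has no non-zero geometric global section. The excision sequence for $\GG_m\subseteq\PP^1$ thus embeds its inertia invariants at $0$ in this line.

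In a decomposition group at $0$, choose a lift $F$ of geometric Frobenius that fixes $y^{1/4}$. It acts trivially on each $\calL_\Lambda$. So $F$ acts on $\calH$ by $M(1)$ on the eigenline of inertia with eigenvalue $1$, and by $M(\phi)$ on that with eigenvalue $-1$ (if $b>0$). On those with eigenvalues $\pm i$, it acts by $M(\lambda)$ and $M(\lambda^{-1})$ in some order. Put $\kappa=\sqrt p^{\,a+b+a'+b'+c'}$, and recall that $a'=b'=0$ if $b>0$. Then \eqref{E:Gauss} gives
\begin{equation}\label{E:eigen}
\frac{M(1)}\kappa=p^{-(a-1)/2},\qquad\frac{M(\phi)}\kappa=p^{-(b-1)/2}\ \ (\text{if }b>0),\qquad\frac{M(\lambda^{\pm1})}\kappa=\xi\,(J/\bar J)^{\pm s},
\end{equation}
for a single sign $\xi$.

\emph{Comparison with $\theta$.}
Since $p$ is large, the cover defined by $\theta$ has good reduction, and gives $\theta_p\colon\pi_1(U_{\FF_p})\to\PO(V)$. Grothendieck's specialization map \cite[Expos\'e~XIII, \S2]{SGA1} is a surjection from $\pi_1(U_{\Qbar})$ onto the tame fundamental group of $U_{\Fbar_p}$. It is compatible with $\theta$ and $\theta_p$, and it sends $\gamma_0,\gamma_1,\gamma_\infty$ to generators of inertia groups. We take $F$ in the decomposition group belonging to $\gamma_0$.

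Identify $\GG_m-\{y_0\}$ with $U_{\FF_p}$ by $y=y_0t$. Reducing a stable lattice in $\calH$ gives a representation $\rho'\colon\pi_1(U_{\FF_p})\to\GL_n(\Fbar_\ell)$. By Theorem~\ref{T:Katz} and Lemma~\ref{L:rigid}, we may assume that $\rho'(\gamma_0)=B$ and $\rho'(\gamma_1)=r$. Then $\theta_p$ and the projectivization of $\rho'$ agree on the geometric fundamental group. This is a normal subgroup whose image has trivial centralizer, so they agree everywhere.

Hence $\rho'(F)$ is a scalar multiple of a lift $d\in\Or(V)$ of $\theta_p(F)$. We have $dBd^{-1}=B^k$, where $k$ is an inverse of $p$ modulo a multiple of $4\ell$ and of the order of $B$. The eigenlines of inertia in $\calH$ reduce to the eigenlines of $B$. Comparing Lemma~\ref{L:local} with the first formula of \eqref{E:eigen} shows that the scalar is $\pm\kappa$. Choose the sign of $d$ so that it is $\kappa$. Then $\eta_+=1$, and the second formula gives $\eta_-=1$ if $b>0$. So on $V_+\oplus V_-$, the map $d$ has determinant $1$ and spinor norm $p^e$.

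By the third formula, $d$ acts on $P$ as multiplication by $z/\bar z$, where $z$ is one of $J^s$, $iJ^s$, $\bar J^s$, $i\bar J^s$. By \eqref{E:rotation}, it has determinant $1$ and spinor norm $p^s$ there. Altogether $\det d=1$ and $\spin(d)=p^{e+s}$, so $d\in\Omega(V)$ by \eqref{E:parity}. Thus $F$ fixes $\sqrt{\Delta(1-t)^j}$. Since $F$ is a Frobenius element at $t=0$, this says that $\Delta$ is a square in $\FF_p$.\qed

\end{document}
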